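# The median mechanism in every dimension, and a randomized mechanism that beats it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravin and Jia bounded the approximation ratio of the coordinate-wise median in $\ell_q(\mathbb R^d)$ by a constant $\mathrm{UB}(q)$, with $\mathrm{UB}(2)=1.5467\ldots$, and showed that the bound is tight up to $O(1/d)$. We determine the ratio exactly for every $q$ and $d$. In the Euclidean case it falls short of $\mathrm{UB}(2)$ by $d^{-(2+o(1))d}$. We also give a universally strategyproof randomized mechanism with Euclidean ratio at most $1.48$ in every dimension. This improves the best known dimension-free guarantee and beats every deterministic strategyproof mechanism for each $d\ge3$.

## 1. Introduction

Agents are located at $p_1,\dots,p_n\in\mathbb R^d$. A facility at $y$ has social cost $\mathrm{SC}(y)=\sum_i\|p_i-y\|_q$. The *ratio* of a mechanism is the supremum, over all $n$ and all profiles, of its expected social cost divided by $\min_y\mathrm{SC}(y)$. Let $R_q(d)$ be the ratio of the coordinate-wise median; our results hold for every tie-breaking rule. Since $R_1(d)=R_q(1)=1$, we assume $q>1$ and $d\ge2$.

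For $1<q<\infty$ put $s=1-1/q$ and
$$
\delta_q(a)=\frac{a^{1/q}+1-2a}{(1-a)^{1/q}}\quad(0\le a<1),\qquad 
\rho_q(a)=\bigl(1+\delta_q(a)^{1/s}\bigr)^s\quad(0\le a\le \tfrac12).
$$
Then $\delta_q'(a)=(1-a)^{-1-1/q}\psi(a)$, where $\psi(a)=(1-s)a^{-s}+2sa-1-s$. The function $\psi$ is strictly convex, with $\psi(0+)=\infty$ and $\psi(1)=0$. Also $\psi(1/3)<0$, because $(1-s)3^s\le(3/e)^s<1+s/3$.

So $\psi$ has exactly one zero $a_q$ in $(0,1)$, this zero is simple, and $a_q<1/3$. The function $\delta_q$ increases before $a_q$ and decreases after it, and $\delta_q(0)=\delta_q(1/2)=1$.

### Best previous results

- Gravin and Jia [5] proved $(1-O(1/d))\,\mathrm{UB}(q)\le R_q(d)\le \mathrm{UB}(q)$, where $\mathrm{UB}(q)=\rho_q(a_q)$ and $\mathrm{UB}(\infty)=3$. In particular, $a_2=1-\sqrt3/2$ and $\mathrm{UB}(2)=\sqrt{6\sqrt3-8}\approx1.54671$.
- In the plane, $R_2(2)=\sqrt2$ [4, 8], and Hastings [6] proved $R_q(2)=2^{1-1/q}$. To my knowledge, no exact value was known for $d\ge3$.
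- Jia [7] proved that in each Euclidean dimension $d$, the best ratio of a deterministic strategyproof mechanism for $n$ agents tends to $R_2(d)$ as $n\to\infty$.
- Barak [3] showed that the randomly rotated median has ratio $4/\pi$ in the plane. In general dimension he placed its ratio between $\sqrt2-O(d^{-1/2})$ and $\mathrm{UB}(2)$. Thus $\mathrm{UB}(2)$ remained the best known dimension-free guarantee, even with randomization.

### New results

The *value* of a matrix $A$ is
$$\max_w\min_i(Aw)_i=\min_\nu\max_j(\nu^{T}A)_j,$$
where $w$ and $\nu$ range over probability vectors. Let $V_d$ be the set of numbers in $(0,1/2]$ that are values of $0/1$ matrices with at most $d$ columns. It is a finite set of rationals. It contains $1/2$, and its least element is $1/d$.

**Theorem 1 (exact ratio).** For $1<q<\infty$ and $d\ge2$,
$$R_q(d)=\max_{a\in V_d}\rho_q(a).$$
In particular, $R_q(d)=\rho_q(1/d)$ whenever $d\le1/a_q$. Moreover, $R_\infty(d)=3-2/d$.

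For $2\le d\le7$ this gives $R_2(d)^2=1+\dfrac{(d+\sqrt d-2)^2}{d(d-1)}$:

| $d$ | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|
| $R_2(d)$ | 1.41421 | 1.49800 | 1.52753 | 1.53975 | 1.54484 | 1.54656 |

The value $3-2/d$ corrects the lower bound $3-1/d$ stated in [5]. In the example given there, a strict majority of the agents is positive in each coordinate, so the origin is not a median.

**Theorem 2 (rate of convergence).** For fixed $1<q<\infty$, we have $\mathrm{UB}(q)-R_q(d)\le d^{-(1-o(1))d}$. In the Euclidean case $R_2(d)<\mathrm{UB}(2)$ for every $d$, and
$$\mathrm{UB}(2)-R_2(d)=d^{-(2+o(1))d}.$$

The **random quantile mechanism** draws $U$ uniformly from $[7/16,9/16]$. In each coordinate it outputs the $\lceil Un\rceil$-th smallest report. Percentile rules appear in [10], and a random-rank rule was used for fairness on the line in [2].

**Theorem 3 (beating the median).** The random quantile mechanism is strategyproof for every realization of $U$. Its Euclidean ratio is at most $1.48$ in every dimension.

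Combined with [7], Theorem 1 gives the optimal deterministic Euclidean ratio in every dimension. Since $R_2(d)\ge R_2(3)>1.49$ for $d\ge3$, Theorem 3 then shows that randomization strictly helps in all these dimensions. I do not claim that $1.48$ is optimal, and I do not settle Barak's conjecture that random rotation achieves $\sqrt2$.

The proofs of the three theorems use only textbook facts and, for Theorem 2, one theorem of Alon and Vu.

## 2. The exact ratio

Gravin and Jia reduce the problem to an inequality about random sets of coordinates, and then keep only the average of the $d$ median constraints. We use their reduction but keep all the constraints.

Fix $1<q<\infty$ and any $D>\max_{a\in V_d}\delta_q(a)$. Note that $D>1$. Put
$$
h(x)=D(1-x)^{1/q}-x^{1/q},\qquad \varphi(x)=h(x)+2x-1,
$$
$$
\kappa(x)=-h'(x)=\frac{x^{-s}+D(1-x)^{-s}}{q}.
$$
We have $\varphi(x)=(1-x)^{1/q}(D-\delta_q(x))$ for $x<1$, and $\varphi(1)=0$. Therefore
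$$\varphi\ge0\quad\text{on }\{0\}\cup V_d\cup[1/2,1].\tag{1}$$
The function $\kappa$ is strictly convex.

**Lemma 4.** Suppose $0<x<y<1$ and $\kappa(x)=\kappa(y)$. Then the mean of $\kappa$ on $[y,1]$ is strictly larger than its mean on $[0,x]$.

*Proof.* Since $D>1$, the minimizer of $\kappa$ is less than $1/2$, and it lies between $x$ and $y$. Also $\kappa(1-x)>\kappa(x)=\kappa(y)$. Hence $y<1-x$, that is, $u:=1-y>x$. The equation $\kappa(x)=\kappa(y)$ gives
$$
D=\frac{x^{-s}-y^{-s}}{u^{-s}-(1-x)^{-s}}
=\frac{\int_0^{y-x}(y-t)^{-s-1}\,dt}{\int_0^{y-x}(1-x-t)^{-s-1}\,dt}
\ge\Bigl(\frac{1-x}{1-u}\Bigr)^{s+1},
$$
by comparing the integrands. The quotient $(r-x)/(r-u)$ decreases in $r$. So $G(r)=D(r-x)^{-s}-(r-u)^{-s}$ has negative derivative for $r>1$. For $0<t<1$,
$$q\,t^s\bigl(\kappa(1-tu)-\kappa(tx)\bigr)=G(1)-G(1/t)>0.$$
Integrating $\kappa(1-tu)>\kappa(tx)$ over $t\in(0,1)$ proves the lemma. ∎

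Call a probability distribution $\nu$ on the subsets of $[k]$ *balanced* if all elements have the same inclusion probability. Write $w(S)=\sum_{j\in S}w_j$.

**Lemma 5.** If $k\le d$, $w$ is a probability vector on $[k]$, and $\nu$ is balanced, then $\mathbb E_{S\sim\nu}\,\varphi(w(S))\ge0$.

*Proof.* Suppose not. Take the least $k$ for which the claim fails, and a pair $(w,\nu)$ minimizing the expectation. All $w_j$ are positive, since an element of weight zero could be deleted. We may take $\nu$ to be a vertex of the polytope of balanced distributions. Let $a$ be its inclusion probability. Then $a>0$, because $\varphi(0)>0$.

*The vectors $\mathbf 1_S$ with $S\in\operatorname{supp}\nu$ are linearly independent.* This is the standard property of minimal balanced collections [9]. Suppose $\sum c_S\mathbf 1_S=0$, and let $\gamma=\sum c_S$. For small $\varepsilon$, both $\nu\pm\varepsilon(c-\gamma\nu)$ are balanced distributions, so $c=\gamma\nu$. Then $\gamma a\mathbf 1=0$, and hence $c=0$.

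In particular, $\emptyset$ is not in the support. Neither is $[k]$: otherwise independence and $\sum\nu_S\mathbf 1_S=a\mathbf 1$ would force $\nu_{[k]}=1$, whereas $\varphi(1)=0$. Thus $0<w(S)<1$ on the support.

Stationarity in $w$ says that $\sum_S\nu_S\varphi'(w(S))\mathbf 1_S$ is a multiple of $\mathbf 1=a^{-1}\sum_S\nu_S\mathbf 1_S$. By independence, $\varphi'(w(S))$ is constant on the support, and hence so is $\kappa(w(S))$. So $w(S)$ takes at most two values there.

*One value.* This value is $\mathbb E\,w(S)=a$. The strategies $w$ and $\nu$ show that the matrix with rows $\mathbf 1_S$, $S\in\operatorname{supp}\nu$, has value $a$. By (1), the expectation $\varphi(a)$ is nonnegative, a contradiction.

*Two values $x<y$.* Choose $T$ in the support with $w(T)=y$. For small $\varepsilon>0$, make two changes to $\nu$:

- move mass $\varepsilon$ from $T$ to $[k]$;
- for each $S$ in the support, move mass $\varepsilon\nu_S/a$ from $S$ to $S\cap T$.

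Each element outside $T$ gains and loses probability $\varepsilon$. So all inclusion probabilities are unchanged, and $\mathbb E\varphi$ changes by the same amount as $\mathbb Eh$.

Let $\kappa_0$ and $\kappa_1$ be the means of $\kappa$ on $[0,x]$ and $[y,1]$. The first change adds $-\varepsilon(1-y)\kappa_1$ to $\mathbb Eh$.

The function $\kappa$ decreases on $(0,x]$ and is at most $\kappa(x)$ on $[x,y]$. Hence its mean on any interval with right endpoint $x$ or $y$ is at most $\kappa_0$. So the second change adds at most
$$\frac\varepsilon a\sum_S\nu_S\,w(S\setminus T)\,\kappa_0=\varepsilon(1-y)\kappa_0.$$
By Lemma 4 the total change is negative, contradicting minimality. ∎

### Proof of Theorem 1

**Upper bound.** Translate a median to $0$ and let $f$ be optimal. We may assume $f\neq0$. After reflecting and scaling, $f\ge0$ and $\|f\|_q=1$. Put $w_j=f_j^q$.

Duplicate every agent. At most half of the agents are positive in each coordinate. So we can choose sets $S_i\supseteq\{j:p_{ij}>0\}$ such that each $j$ lies in exactly half of them.

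Let $f_S$ agree with $f$ on $S$ and vanish elsewhere, and put $x_i=w(S_i)$. For $j\notin S_i$ we have $|p_{ij}-f_j|^q\ge|p_{ij}|^q+f_j^q$. Therefore
$$\|p_i-f\|_q^q\ge\|p_i-f_{S_i}\|_q^q+1-x_i.$$
Hölder's inequality and the triangle inequality give
$$
(1+D^{1/s})^s\,\|p_i-f\|_q\ \ge\ \|p_i-f_{S_i}\|_q+D(1-x_i)^{1/q}\ \ge\ \|p_i\|_q+h(x_i).
$$
The $x_i$ have mean $1/2$, so $\sum h(x_i)=\sum\varphi(x_i)\ge0$ by Lemma 5. Hence $R_q(d)\le(1+D^{1/s})^s$. Now let $D$ decrease to $\max_{V_d}\delta_q$.

**Lower bound.** We use a weighted version of the example in [5]. Let $a\in V_d$, and let $w,\nu$ be rational optimal strategies for a $0/1$ matrix of value $a$ with at most $d$ columns. Regard its rows as sets. Every $S$ in the support of $\nu$ has $w(S)=a$, and every element has inclusion probability at most $a$.

Put $f_j=w_j^{1/q}$. For $y\ge0$ let $t=1+y((1-a)/a)^{1/q}$. Place agents of total weight $\nu_S$ at $tf_S$ for each $S$, and of total weight $1-2a$ at $f$. In each coordinate the positive agents have weight at most $1-a$, which is half the total.

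Realize these weights with many agents and add one agent at $0$. Then $0$ is the unique median. As the number of agents grows,
$$
\frac{\mathrm{SC}(0)}{\mathrm{SC}(f)}\longrightarrow
\frac{ta^{1/q}+1-2a}{((t-1)^qa+1-a)^{1/q}}=\frac{y+\delta_q(a)}{(1+y^q)^{1/q}}.
$$
At $y=\delta_q(a)^{-1/(q-1)}$ this equals $\rho_q(a)$.

**The special cases.** If $d\le1/a_q$, then $\rho_q$ decreases on $[1/d,1/2]$, so the maximum is attained at $1/d$. Finally, $\|\cdot\|_\infty\le\|\cdot\|_q\le d^{1/q}\|\cdot\|_\infty$ gives
$$R_\infty(d)=\lim_{q\to\infty}R_q(d)=\max_{a\in V_d}(3-2a)=3-2/d.\qquad∎$$

## 3. The rate of convergence

We use the following theorem of Alon and Vu [1]: *the largest absolute value of an entry of the inverse of an invertible $n\times n$ matrix with $0/1$ entries is $n^{(1/2+o(1))n}$.*

**Proposition 6.** Every element of $V_d$ has denominator at most $(d+1)^{(d+1)/2}$. Conversely, for fixed $a_0>0$, the set $V_d$ contains every fraction in $[a_0,1/3]$ with denominator at most $d^{(1/2-o(1))d}$.

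*Proof.* The value of $A$ is attained at a vertex of $\{(w,a):w\ge0,\ \sum w_j=1,\ Aw\ge a\mathbf 1\}$. Cramer's rule and Hadamard's inequality give the first claim. We prove the second in four steps.

**Step 1: a large kernel vector.** Take an Alon–Vu matrix $A$ of order $N-1$, with the large entry of $A^{-1}$ in column $i$. Let $A'$ be $A$ without row $i$. The kernel of $A'$ is spanned by a primitive integer vector $\xi=\gamma A^{-1}e_i$. Here $\gamma=(A\xi)_i$ is a nonzero integer, so $\xi$ also has a large entry.

The rows of $(2A'-J\mid\mathbf 1)$, where $J$ is the all-ones matrix, together with the row $(1,\dots,1,-1)$, form a sign matrix whose kernel is spanned by $(\xi,\sum_j\xi_j)$. After negating some columns we obtain $B\in\{\pm1\}^{(N-1)\times N}$ whose kernel is spanned by a primitive integer vector $x\ge0$, with
$$X:=\sum_jx_j\ge N^{(1/2-o(1))N}.$$
Write $B_i$ for the rows of $B$. Since $B_1x=0$, the number $X$ is even. Put $L=\lceil\log_2N\rceil+1$ and $K=32L$.

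**Step 2: encoding an integer.** We claim that for each integer $0\le P\le X$ there are $r_1,\dots,r_L\in\{\pm1\}^N$ such that
$$c:=\sum_{l=1}^L2^{l-L}r_l=\frac PX\mathbf 1+B^{T}\lambda,\qquad\|\lambda\|_1<1.\tag{2}$$
By primitivity, choose an integer vector $k$ with $k\cdot x=(2^{L-1}P-X)/2$. Then $c=2^{1-L}(2k+\mathbf 1)$ satisfies $c\cdot x=P$, so $c-(P/X)\mathbf 1=B^T\lambda$ for some $\lambda$.

Adding integer combinations of the rows of $B$ to $k$, we can arrange $|\lambda_i|\le2^{1-L}\le1/N$. Then $|c_j|<2$. So $2k_j+1$ is an odd integer of absolute value less than $2^L$, and can be written as $\sum_{l=1}^L\pm2^{l-1}$. This proves (2).

**Step 3: values near $1/2$.** We show that if $v\in[0,K^{-2}]$ has denominator at most $X$, then $(1+v)/2$ is the value of a $0/1$ matrix with $N+O(\log^2N)$ columns.

Write $v=P/(K^2Q)$ with integers $0\le P\le Q$ and $X/2\le Q\le X$. Let $(r_l)$ encode $Q$ and $(r'_l)$ encode $P$, as in (2). Introduce variables $y_1,\dots,y_N$, $z_1,\dots,z_L$, $z'_1,\dots,z'_L$, $\alpha$ and $\sigma$. Set $z_0=z'_0=0$ and
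$$
Y=\sum_jy_j,\qquad H=2\alpha+z'_L,\qquad T=Y+\sum_l(\epsilon_lz_l+\epsilon'_lz'_l)+\alpha+\sigma,
$$
with signs $\epsilon_l,\epsilon'_l$ chosen below. Let $\mathcal E$ consist of the linear forms
$$
B_iy,\qquad r_l\cdot y+\tfrac14z_{l-1}-\tfrac12z_l,\qquad r'_l\cdot y+\tfrac14z'_{l-1}-\tfrac12z'_l,\qquad B_1y+z_L-\tfrac HK,\qquad T-H.
$$

These forms have a common zero with $T=1$. Take $y=x/(2KQ)$, so that $Y\le1/K$. The second and third families determine all $z_l,z'_l$. They have absolute value at most $4/K$, and $z_L=1/K$, $z'_L=P/(KQ)$. Let $\epsilon_l,\epsilon'_l$ be their signs, taking $+1$ at zero; thus $\epsilon'_L=1$. Choose $\alpha\in[0,1/2]$ so that $H=1$, and $\sigma$ so that $T=1$. Then $\sigma\ge\frac12-\frac{8L+1}K>0$.

For linear forms $F,G$, write $F\sim_mG$ if $F-G=\sum_{E\in\mathcal E}\lambda_EE$ with $\sum|\lambda_E|\le m$. Summing the second family with weights $2^{l-L+1}$ and using (2) gives $z_L\sim_6 2QY/X$. Likewise $z'_L\sim_6 2PY/X$. Hence
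$$z'_L\ \sim_{12}\ \frac PQz_L\ \sim_2\ \frac{P}{QK}H\ \sim_1\ \frac P{QK}T.$$
Since $K\ge15$, the form $t=z'_L/K$ satisfies $t\sim_1vT$.

Consider the matrix whose columns are the variables $y_j,\epsilon_lz_l,\epsilon'_lz'_l,\alpha,\sigma$, and whose rows are the coefficient vectors of $t\pm E$ for $E\in\mathcal E$. The common zero is a probability vector on the columns that gives payoff $v$ in every row. Since $t\sim_1vT$, some convex combination of the rows equals $vT$, and so gives payoff $v$ in every column.

The entries in the $y$-columns are $\pm1$. The entries in the other $2L+2$ columns are multiples of $1/K$ in $[-1,1]$; here we use that $z'_L$ cancels in $T-H$.

Split each of these other columns into $2K$ columns, replacing each entry by a string of $2K$ signs with that mean. Replace each row by the $2K$ simultaneous cyclic shifts of its strings. Splitting both strategies evenly shows that the resulting sign matrix has value $v$. Replacing $-1$ by $0$ gives value $(1+v)/2$.

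**Step 4: general values.** Let $a\in[a_0,1/3]$ have denominator at most $X/(2K^2)$. Put $k=\lceil K^2(1/a-2)\rceil$, so that $K^2\le k\le K^2/a_0$. Then
$$\frac1a=\frac k{K^2}+2-\varepsilon=\frac k{K^2}+\frac2{1+v},\qquad 0\le\varepsilon<K^{-2},\quad v=\frac{\varepsilon}{2-\varepsilon}.$$
The fraction $v$ lies in $[0,K^{-2}]$ and has denominator at most $X$, so Step 3 applies.

A $k\times k$ circulant with $K^2$ ones in each row has value $K^2/k$. Reciprocals of values add under block-diagonal sums. So $a$ is the value of a $0/1$ matrix with $N+O(\log^2N)$ columns. Take $N=d-O(\log^2d)$. ∎

**Proof of Theorem 2.** The maximum of $\rho_q$ on $[0,1/2]$ is unique and nondegenerate. So Theorem 1 gives
$$\mathrm{UB}(q)-R_q(d)=\Theta\bigl(\operatorname{dist}(a_q,V_d)^2\bigr).$$
Since $0<a_q<1/3$, Proposition 6 bounds this distance by $d^{-(1/2-o(1))d}$.

The number $a_2$ is a quadratic irrational. It therefore lies in no $V_d$. Its continued fraction has bounded partial quotients, so its distance to the nearest fraction with denominator at most $m$ is $\Theta(m^{-2})$. The two halves of Proposition 6 now give $\operatorname{dist}(a_2,V_d)=d^{-(1+o(1))d}$. ∎

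## 4. The random quantile mechanism

We assign each agent a credit $b\in[0,1]$. Lemma 7 shows that the average credit is large in each coordinate. Lemma 8 converts an agent's credit into a bound on its cost. All decimals in identities below are exact.

**Lemma 7.** Let $x_1\le\dots\le x_n$ and $Z=x_{\lceil Un\rceil}$. Suppose $\mathbb EZ^2=1$, and put $\theta=\mathbb EZ$. Let $b(x)$ be the largest $b\in[0,1]$ with
$$2b\le|x|\sqrt{1-b}+0.9\,\theta x.$$
Then $\frac{16}n\sum_ib(x_i)\ge6.166$.

*Proof.* By reflection we may assume $0\le\theta\le1$. From the definition, $b(0)=0$ and $b(x)>0$ for $x\ne0$. Moreover, $b$ is nondecreasing in $|x|$ on each half-line, and $b(\tau x)\ge\tau b(x)$ for $0\le\tau\le1$.

Let $[-l,h]$ be the smallest interval containing $0$ and the support of $Z$. Then $h>0$ and $h\ge\theta$. Put $b_1=b(h)$, $b_2=b(-l)$ and $S=b_1+b_2$. Splitting the quantiles at $7/16$ and $9/16$ gives
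$$\frac{16}n\sum_ib(x_i)\ge7S+2\,\mathbb Eb(Z).$$
Suppose the right side is less than $6.166$. Then $S<0.881$. Define
$$u=\sqrt{1-b_1},\quad v=\sqrt{1-b_2},\quad A=u+0.9\theta,\quad B=v-0.9\theta.$$
Since $b_1,b_2<1$, we have $2b_1=hA$ and $2b_2=lB$. Both $A$ and $B$ are positive (if $l=0$, then $v=1$).

Let $P=\mathbb E\max(Z,0)$ and $N=\mathbb E\max(-Z,0)$, so that $P-N=\theta$. The inequality $b(\tau x)\ge\tau b(x)$ gives $2\,\mathbb Eb(Z)\ge PA+NB$. Hence
$$PA+NB<W:=6.166-7S.\tag{3}$$
From $-l\le Z\le h$, $\mathbb EZ^2=1$ and $\mathbb E(h-Z)(Z+l)\ge0$ we get
$$hP+lN\ge1,\qquad hl+\theta(h-l)\ge1.\tag{4}$$

**Case 1: $\theta^2\ge0.77$.** Here $\theta>0.8774$. Since $P\ge\theta$ and $u\ge\sqrt{1-S}$, inequality (3) gives
$$7S+0.8774\sqrt{1-S}+0.693<6.166.$$
The left side increases on $[0,0.881]$ and exceeds $6.166$ at $S=0.715$. So $S<0.715$ and $u>0.5338$.

Next, $2b_1\ge\theta A>1.16$, so $b_2<0.135$ and $v>0.9$. Hence $B\ge0.9(1-\theta)$. By (4), $h\ge(1+\theta l)/(\theta+l)$. Therefore
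$$
2S=hA+lB\ge\frac{(1+\theta l)(u+0.9\theta)}{\theta+l}+0.9\,l(1-\theta)
=u+0.9+\frac{1-\theta}{\theta+l}(l-1)(0.9l-u).
$$
The last term can be negative only if $l>1/2$, and then $(1-\theta)/(\theta+l)<0.09$. Also
$$(l-1)(0.9l-u)\ge-(0.9-u)^2/3.6>-0.0375.$$
Thus $2S>1.4338-0.0034>1.43$, contradicting $S<0.715$.

**Case 2: $\theta^2\le0.77$.** Define
$$E_1=AB\bigl(hl+\theta(h-l)-1\bigr),\qquad E_2=\frac{AB}{A+B}\bigl(W(h+l)+\theta(hB-lA)\bigr)-AB.$$
By (4), $E_1\ge0$. The identity
$$(PA+NB)(h+l)+\theta(hB-lA)=(hP+lN)(A+B),$$
together with (3) and (4), gives $E_2>0$. We will show that $2E_1+E_2<0$.

Put $\Delta=v-u$, so that $uv=1-(S+\Delta^2)/2$. Using $A+B=u+v$, $b_1=1-u^2$ and $b_2=1-v^2$, we have
$$
\begin{aligned}
AB&=uv+0.9\theta\Delta-0.81\theta^2,\\
4b_1b_2&=S^2-\Delta^2(4-2S-\Delta^2),\\
b_1B-b_2A&=\Delta(1+uv)-0.9\theta S,\\
b_1B+b_2A&=(A+B)(1-uv-0.9\theta\Delta),\\
b_1B^2-b_2A^2&=(A+B)\bigl(\Delta-1.8\theta(1-uv)+0.81\theta^2\Delta\bigr).
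\end{aligned}
$$
Substituting $h=2b_1/A$ and $l=2b_2/B$ gives
$$
\begin{aligned}
E_1&=S^2+\tfrac12S-1-(3.5-2S)\Delta^2+\Delta^4+\theta\Delta(3.1-S-\Delta^2)-(1.8S-0.81)\theta^2,\\
E_2&=W(S+\Delta^2-1.8\theta\Delta)+(0.5-1.8\theta^2)(S+\Delta^2)-1+1.1\theta\Delta+0.81\theta^2+1.62\theta^3\Delta.
\end{aligned}
$$
With $J=7.666-3\Delta^2+10.6\theta\Delta-5.4\theta^2$, it follows that
$$
\begin{aligned}
2E_1+E_2={}&-5S^2+JS-3-0.334\Delta^2-3.7988\theta\Delta+2.43\theta^2\\
&+2\Delta^4-2\theta\Delta^3-1.8\theta^2\Delta^2+1.62\theta^3\Delta.
\end{aligned}
$$
Put $\varepsilon=\Delta-0.8\theta$ and $G=2.45\Delta^2-1.26\theta\Delta+1.854\theta^2$. Bounding $-5S^2+JS$ by $J^2/20$ and expanding, we obtain
$$
\begin{aligned}
2E_1+E_2\le{}&-0.0616222+0.066456\,\theta^2+0.00648\,\theta^4\\
&+\varepsilon\,\theta(0.11308-0.3312\,\theta^2)-\varepsilon^2(2.6338-G).
\end{aligned}\tag{5}
$$
For $\theta^2\le0.77$, the first line of (5) is less than $-0.0066$, and $|\theta(0.11308-0.3312\theta^2)|\le0.125$.

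It remains to bound $G$. Since $S<0.881$, we have $u,v\in(0.34,1]$, so $|\Delta|\le0.66$. Since $B>0$, we have $\Delta\ge0.9\theta-1$. Also $0\le\theta\le0.88$. Thus $(\Delta,\theta)$ lies in the polygon with vertices
$$(\pm0.66,\,0),\quad(0.66,\,0.88),\quad(-0.208,\,0.88),\quad(-0.66,\,17/45).$$
The convex function $G$ is less than $1.8$ at each vertex, and hence on the whole polygon. So
$$2E_1+E_2\le-0.0066+0.125|\varepsilon|-0.8\varepsilon^2\le-0.0066+\frac{0.125^2}{3.2}<0,$$
a contradiction. ∎

**Lemma 8.** Let $|t|\le r$, $e=\sqrt{r^2+1-2t}$ and $b\in[0,1]$. If $2b\le r\sqrt{1-b}+0.9t$, then
$$e\le1.48\,r+1-2.595\,b.$$

*Proof.* Put $u=\sqrt{1-b}$. The hypothesis gives
$$e^2\le r^2+\tfrac{20}9ru+1-\tfrac{40}9b.\tag{6}$$

*Suppose $b\le0.14$.* The claimed bound is then positive. Since $2b\le1.9r$, we have $r\ge1.05b$. By (6) and $u\le1$,
$$(1.48r+1-2.595b)^2-e^2\ge1.19r^2+(0.737-7.69b)r-0.746b+6.73b^2.$$
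For $r\ge1.05b$, the derivative of the right side in $r$ is at least $0.737-5.191b>0$. At $r=1.05b$ the right side equals $0.02785b-0.032525b^2\ge0$.

*Suppose $b\ge0.14$*, so that $u<0.93$. Rewrite (6) as
$$\bigl(r+\tfrac{10}9u\bigr)^2\ge e^2+\frac{279-260u^2}{81}.$$
Since $1.48^2=1+1.1904$, the Cauchy–Schwarz inequality gives
$$1.48\bigl(r+\tfrac{10}9u\bigr)\ge e+\tfrac19\sqrt{1.1904\,(279-260u^2)}.$$
It therefore suffices to show that $\Pi(u)\ge0$ on $[0,0.93]$, where
$$
\begin{aligned}
\Pi(u)&=1.1904(279-260u^2)-(14.355+14.8u-23.355u^2)^2\\
&=126.055575-424.908u+141.97805u^2+691.308u^3-545.456025u^4.
\end{aligned}
$$
Comparing coefficients shows that, for $u\ge0$,
$$\Pi(u)\ge(u-0.56)^2\,(402.9+80.3u-545.5u^2)+u-0.3.$$
The factor $402.9+80.3u-545.5u^2$ is positive on $[0,0.93]$, which settles $u\ge0.3$. On $[0,0.3]$ it exceeds $300$, so there $\Pi(u)\ge0.26^2\cdot300-0.3>0$. ∎

### Proof of Theorem 3

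For fixed $U$, each output coordinate is a fixed order statistic. A misreport cannot move any coordinate closer to the agent's true coordinate, so the rule is strategyproof.

Translate an optimal facility to $0$, and let $M$ be the random output. If $M=0$ almost surely, there is nothing to prove. Otherwise scale so that $\mathbb E\|M\|_2^2=1$. Put
$$\mu_j=(\mathbb EM_j^2)^{1/2},\qquad r_i=\|p_i\|_2,\qquad t_i=\langle p_i,\mathbb EM\rangle.$$
Then $\sum_j\mu_j^2=1$ and $|t_i|\le r_i$.

For each $j$ with $\mu_j>0$, apply Lemma 7 to the numbers $p_{ij}/\mu_j$. This gives $b_{ij}\in[0,1]$ with $\frac1n\sum_ib_{ij}\ge6.166/16=0.385375$ and
$$2\mu_j^2b_{ij}\le|p_{ij}|\,\mu_j\sqrt{1-b_{ij}}+0.9\,p_{ij}\,\mathbb EM_j.$$
Coordinates with $\mu_j=0$ have $\mathbb EM_j=0$ and are omitted from the sums. Let $b_i=\sum_j\mu_j^2b_{ij}\in[0,1]$. Summing over $j$ and applying Cauchy–Schwarz gives
$$2b_i\le r_i\sqrt{1-b_i}+0.9\,t_i.$$
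By Jensen's inequality and Lemma 8,
$$\mathbb E\|p_i-M\|_2\le\sqrt{r_i^2+1-2t_i}\le1.48\,r_i+1-2.595\,b_i.$$
Finally, $\sum_ib_i\ge0.385375\,n$ and $2.595\cdot0.385375>1$. Summing over $i$ yields
$$\mathbb E\,\mathrm{SC}(M)\le1.48\,\mathrm{SC}(0).\qquad∎$$
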